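\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diam}{diam}

\title[Stabilizers of noncompact sets]{Stabilizers of noncompact sets in the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Melleray proved that every Polish group is isomorphic to the stabilizer of some closed subset of the Urysohn space $\U$. We show that the group, the isometry type of the subset and the action of the former on the latter can all be prescribed: if a Polish group $G$ acts continuously by isometries on a noncompact Polish metric space $X$, then $X$ embeds in $\U$ in such a way that its stabilizer is $G$, acting in the given manner. In particular, a Polish metric space has a copy in $\U$ all of whose isometries extend uniquely to $\U$ if, and only if, it is not compact. The same holds in the Urysohn spaces of finite diameter.
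\end{abstract}

\maketitle

\section{Introduction}

Up to isometry, there is exactly one complete separable metric space which contains a copy of every separable metric space and in which isometries between finite subsets extend to the whole space. This is the space $\U$ of Urysohn \cite{Urysohn}. For $0<r<\infty$, the spaces of diameter at most $r$ have a universal object $\U_r$ of the same kind; we put $\U_\infty=\U$.

Uspenskij \cite{Uspenskij} deduced from a construction of Kat\v{e}tov \cite{Katetov} that every Polish group embeds in the isometry group $\Iso(\U)$. Gao and Kechris \cite{gaokec} proved that every Polish group is the full isometry group of a Polish metric space, and asked whether it is also isomorphic to a stabilizer
$$\Iso(\U,F)=\{\gamma\in\Iso(\U)\colon \gamma(F)=F\}.$$
Melleray \cite{Mel1} showed that it is: given a Polish group $G$, he constructed a closed set $F\subseteq\U$ such that $\Iso(F)$ is isomorphic to $G$ and each isometry of $F$ has exactly one extension to $\U$.

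That set $F$ is made to measure. It consists of a bounded space with isometry group $G$, together with an unbounded sequence of fixed points from which the construction can be read off. Less is known when the isometry type of $F$ is imposed. Isometries between compact subsets of $\U$ extend to $\U$ (Huhunai\v{s}vili \cite{Huhu}), so all copies of a compact space have conjugate stabilizers. Melleray \cite{Mel2} proved that this extension property fails for every noncompact space, and Panagiotopoulos \cite{Pan} proved that a generic isometry of a generic closed subset of $\U$ does not extend. Among countable structures, Henson \cite{Henson} and Macpherson and Woodrow \cite{MW} showed that every countably infinite graph embeds in the random graph so that its automorphisms extend uniquely; there are analogues for the generic $K_n$-free graphs \cite{BJ} and the generic poset \cite{KSW}. One is thus led to the following question:

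\smallskip
\noindent Given a Polish metric space $X$, which groups occur as stabilizers of copies of $X$ in $\U$, and how can they act on $X$?
\smallskip

We prove that, as soon as $X$ is not compact, there is no restriction at all.

\begin{thm}\label{main}
Let $0<r\le\infty$, and let $X$ be a noncompact Polish metric space of diameter at most $r$. Let $G$ be a Polish group and $\alpha\colon G\to\Iso(X)$ a continuous homomorphism. Then one can embed $X$ isometrically in $\U_r$ so that there is an isomorphism of topological groups
$$\Phi\colon G\to\Iso(\U_r,X)$$
with $\Phi(g)_{|X}=\alpha(g)$ for all $g\in G$.
\end{thm}

The hypothesis on $X$ cannot be weakened:

\begin{coro}\label{dicho}
For a nonempty Polish metric space $X$ of diameter at most $r$, the following are equivalent.
\begin{enumerate}
\item $X$ is not compact.
\item Every Polish group is isomorphic to $\Iso(\U_r,F)$ for some $F\subseteq\U_r$ isometric to $X$.
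\item There is $F\subseteq\U_r$ isometric to $X$ such that $\Iso(\U_r,F)$ is trivial.
\item There is $F\subseteq\U_r$ isometric to $X$ such that every isometry of $F$ extends to a unique isometry of $\U_r$.
\end{enumerate}
\end{coro}

For instance, every Polish group is the stabilizer of a geodesic line in $\U$, of a countable set with all nonzero distances equal to $1$, and of a copy of $\U$. Taking $\alpha$ trivial, one sees that it is also the pointwise stabilizer of such a set. The theorem of \cite{Mel1} establishes (4) for the particular spaces built there. (In the introduction of \cite{KSW} it is quoted as giving (4) for all separable metric spaces, but it does not say this, and (4) fails for compact spaces.)

Theorem \ref{main} also determines which subgroups of $\Iso(X)$, for $X$ noncompact, arise as the group of isometries that extend to $\U_r$ under some embedding: they are exactly the images of Polish groups under continuous homomorphisms. On the other hand, one cannot prescribe the action of $G$ on all of $\U$. Indeed, $\Iso(\U)$ has closed abelian subgroups with dense orbits \cite{CV}, and these are not stabilizers of closed sets.

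The proof is given in section \ref{proof}. As in \cite{Katetov} and \cite{Uspenskij}, we build $\U_r$ around $X$ while extending the action of $G$. As in \cite{Mel1}, we add along the way a sequence of \emph{witnesses}, and every isometry that respects their orbits belongs to $G$. The difficulty is that we may not put the witnesses into $X$, so they have to be recognized from the outside. When $X$ is bounded, we make them local minima of a ``distance to the infinity of $X$''. When $X$ is unbounded, we make them points beyond which the geodesics coming from $X$ cannot all be prolonged. This last property is destroyed by Kat\v{e}tov's extension procedure, and the main step (Lemma \ref{ext}) is an equivariant modification of that procedure which preserves it.

\section{Notations and definitions}\label{nota}

We fix $r\in(0,\infty]$ and a Polish group $G$. \emph{From now on, all metric spaces are nonempty and have diameter at most $r$.} A \emph{Polish metric space} is a complete separable one. The group $\Iso(Y)$ of distance-preserving bijections of $Y$ carries the topology of pointwise convergence, which is Polish when $Y$ is a Polish metric space. We use two standard facts (see \cite{Kechris}): $G$ has a compatible left-invariant metric, and a subgroup of a Polish group which is Polish in the induced topology is closed.

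A \emph{Kat\v{e}tov map} on $Y$ is a function $f\colon Y\to\R$ such that $f\le r$ and
$$|f(y)-f(y')|\le d(y,y')\le f(y)+f(y')\qquad(y,y'\in Y).$$
These maps form a metric space $E(Y)$ for the sup-metric. We identify $y\in Y$ with $d(y,\cdot)\in E(Y)$; then $d(f,y)=f(y)$ for all $f\in E(Y)$. If $A\subseteq Y$ is finite and $f\in E(A)$, the \emph{Kat\v{e}tov extension}
$$\hat f(y)=\min\Big(r,\ \min_{a\in A}\big(f(a)+d(a,y)\big)\Big)$$
belongs to $E(Y)$ and agrees with $f$ on $A$.

A space $Z$ has the \emph{approximate extension property} if, for every finite $A\subseteq Z$, $f\in E(A)$ and $\delta>0$, some $z\in Z$ satisfies $|d(z,a)-f(a)|\le\delta$ for all $a\in A$. The space $\U_r$ has this property. We recall the proof of the next classical result, since we need it for all values of $r$.

\begin{thm}[Urysohn, Huhunai\v{s}vili]\label{classical}
Let $Z$ be a Polish metric space with the approximate extension property. For every compact $K\subseteq Z$ and $f\in E(K)$, there is $z\in Z$ with $d(z,\cdot)=f$ on $K$. Moreover, $Z$ is isometric to $\U_r$, and isometries between compact subsets of $Z$ extend to isometries of $Z$.
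\end{thm}

\begin{proof}
Using finite nets, one sees that the approximate extension property holds for compact sets. Suppose that $z_k\in Z$ satisfies $e_k:=\sup_K|f-d(z_k,\cdot)|<2^{-k}$. Giving $f$ the value $e_k$ at $z_k$ defines a Kat\v{e}tov map on $K\cup\{z_k\}$. Hence there is $z_{k+1}$ with $e_{k+1}<2^{-k-1}$ and $d(z_k,z_{k+1})<2^{1-k}$. The limit of $(z_k)$ is the required point. The other two assertions follow by back-and-forth.
\end{proof}

A \emph{$G$-space} is a separable metric space $Y$, not necessarily complete, on which $G$ acts by isometries with continuous orbit maps $g\mapsto gy$. An \emph{extension} of $Y$ is a $G$-space containing $Y$ as an invariant subspace. The union of an increasing sequence of extensions is a $G$-space, and so is the completion of a $G$-space.

We call a real function $h$ on an invariant set $S\subseteq Y$ \emph{$G$-continuous} if
$$\sup_{s\in S}|h(gs)-h(s)|\longrightarrow0\qquad\text{as } g\to1 .$$
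Invariant functions and the functions $d(y,\cdot)$ are $G$-continuous. The property is preserved by linear combinations, finite maxima and finite minima. Also, if $h\ge0$ is $G$-continuous on $S$, then
$$y\mapsto\inf_{s\in S}\big(h(s)+d(s,y)\big)$$
is $G$-continuous on $Y$, because its value at $gy$ is $\inf_{s\in S}(h(gs)+d(s,y))$.

The group $G$ acts on $E(Y)$ by $(gf)(y)=f(g^{-1}y)$. If $f\in E(Y)$ is $G$-continuous, then $g\mapsto gf$ is continuous, so that $Gf$ is separable and
$$Y[f]:=Y\cup Gf\subseteq E(Y)$$
is an extension of $Y$. This applies in particular to Kat\v{e}tov extensions of maps defined on finite sets.

\section{Proof of the main theorem}\label{proof}

Let $X$ and $\alpha$ be as in Theorem \ref{main}; we view $X$ as a $G$-space through $\alpha$. Since $X$ is complete and not compact, we can fix $\eps>0$ such that $X$ is not covered by finitely many of its open balls of radius $\eps$. Note that $\eps\le r$.

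We first explain how a single point can record a finite tuple. Kat\v{e}tov maps are used for this purpose in \cite{gaokec}; we need an approximate form of that idea. Given a tuple $\bar a=(a_1,\dots,a_m)$ of distinct points in a $G$-space, put
$$c=\min\Big(\frac\eps4,\ \min_{i\ne j}\frac{d(a_i,a_j)}2\Big),\qquad \eta=\frac cm$$
(so $c=\eps/4$ if $m=1$), and
$$\kappa(y)=\min\Big(c,\ \min_{1\le i\le m}\big((i-1)\eta+d(a_i,y)\big)\Big).$$
The function $\kappa$ is $1$-Lipschitz and $G$-continuous, and $\kappa(a_i)=(i-1)\eta<c$. If $Y$ is a $G$-space containing $\bar a$, we say that a point $w$ of an extension of $Y$ is a \emph{witness for $\bar a$ over $Y$} if there is $R\in\R$ such that
$$\min\big(d(w,y)-R,\ c\big)=\kappa(y)\qquad\text{for all } y\in Y.$$

\begin{lem}\label{code}
Let $Z$ be an extension of $Y$, let $w\in Z$ be a witness for $\bar a$ over $Y$, and let $0<\delta<\eta/3$. Suppose that $\gamma\in\Iso(Z)$ satisfies $d(\gamma w,Gw)<\delta$ and $d(\gamma a_i,Y)<\delta$ for all $i$. Then there is $g\in G$ such that $d(\gamma a_i,ga_i)\le3\delta$ for all $i$.
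\end{lem}

\begin{proof}
Pick $g$ with $d(\gamma w,gw)<\delta$, and let $\theta=g^{-1}\gamma$. Then $d(\theta w,w)<\delta$, and since $Y$ is invariant there are $y_i\in Y$ with $d(y_i,\theta a_i)<\delta$. As $d(w,a_i)=R+(i-1)\eta$, we have $d(w,y_i)\le R+(i-1)\eta+2\delta$. Hence
$$\kappa(\theta a_i)\le\kappa(y_i)+\delta\le(i-1)\eta+3\delta<i\eta\le c .$$
We prove by induction on $i$ that $d(\theta a_i,a_i)\le3\delta$. By the last display, there is $j$ such that
$$(j-1)\eta+d(a_j,\theta a_i)\le(i-1)\eta+3\delta<i\eta .$$
This forces $j\le i$ and $d(a_j,\theta a_i)<c$. If $j<i$, then also $d(a_j,\theta a_j)\le3\delta<c$, so that $d(a_i,a_j)=d(\theta a_i,\theta a_j)<2c$, contrary to the definition of $c$. Thus $j=i$, which gives the required inequality.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Give $G$ a compatible left-invariant metric bounded by $\min(1,r)$, and add a point $*$ at distance $\min(1,r)$ from all points of $G$. Let $G$ act on $G\cup\{*\}$ by left translations, fixing $*$. Let
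$$Y_0=X\times(G\cup\{*\}),$$
with the maximum metric and the diagonal action. We identify $X$ with $X\times\{*\}$, so that $Y_0$ is an extension of $X$.

We shall construct extensions $Y_0\subseteq Y_1\subseteq\cdots$ and countable dense sets $D_n\subseteq Y_n$ with $D_n\subseteq D_{n+1}$. The passage from $Y_n$ to $Y_{n+1}$, called \emph{step $n$}, answers one \emph{request} concerning $D_n$. There are two types of requests:
\begin{enumerate}
\item[(a)] a finite set $A\subseteq D_n$ and a rational-valued $f\in E(A)$; then $Y_{n+1}$ must contain a point $z$ with $d(z,\cdot)=f$ on $A$;
\item[(b)] a tuple $\bar a$ of distinct points of $D_n$; then $Y_{n+1}$ must contain a designated witness $w_n$ for $\bar a$ over $Y_n$.
\end{enumerate}
Each $D_n$ gives rise to countably many requests. By the usual bookkeeping, we can therefore arrange that every request concerning $D=\bigcup D_n$ is answered at infinitely many steps. Let $I$ be the set of steps of type (b), and let $Z$ be the completion of $\bigcup Y_n$. The way in which we answer the requests is provided by the following lemma.

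\begin{lem}\label{key}
The requests can be answered so that, for every $\gamma\in\Iso(Z)$ with $\gamma(X)=X$,
$$d(\gamma w_n,Gw_n)\longrightarrow0\qquad(n\to\infty,\ n\in I).$$
\end{lem}

We postpone its proof and finish that of the theorem.

For $A$ finite, $E(A)$ is a convex subset of $\R^A$ with nonempty interior: the constant $3r/4$, or a large constant if $r=\infty$, is an interior point. So the rational-valued maps are dense in $E(A)$. Now let $B\subseteq Z$ be finite, $f\in E(B)$ and $\delta>0$. Choose a finite $A\subseteq D$ such that each point of $B$ is within $\delta$ of $A$. A request of type (a) yields $z$ with $|d(z,\cdot)-\hat f|\le\delta$ on $A$, whence $|d(z,\cdot)-f|\le3\delta$ on $B$. By Theorem \ref{classical}, $Z$ is isometric to $\U_r$.

The action of $G$ on $Z$ gives a continuous homomorphism $\Phi\colon G\to\Iso(Z,X)$ with $\Phi(g)_{|X}=\alpha(g)$. For $x\in X$, the distance between $(x,1)$ and its image under $g$ is at least the distance between $1$ and $g$ in $G$. Hence $\Phi$ is a topological embedding, and $\Phi(G)$ is closed in $\Iso(Z)$.

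Finally, let $\gamma\in\Iso(Z,X)$, let $\bar a$ be a tuple of distinct points of $D$, and let $0<\delta<\eta/3$. The request $\bar a$ is answered at arbitrarily late steps $n$. For large such $n$ we have $d(\gamma a_i,Y_n)<\delta$ for all $i$, and $d(\gamma w_n,Gw_n)<\delta$ by Lemma \ref{key}. Lemma \ref{code} gives $g\in G$ with $d(\gamma a_i,ga_i)\le3\delta$ for all $i$. Since $D$ is dense in $Z$, it follows that $\gamma$ lies in the closure of $\Phi(G)$, hence in $\Phi(G)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{dicho}]
Theorem \ref{main} gives (1)$\Rightarrow$(2) when $\alpha$ is trivial, and (1)$\Rightarrow$(4) when $\alpha$ is the identity of $\Iso(X)$. Clearly (2)$\Rightarrow$(3). Each of (3) and (4) implies that only the identity fixes $F$ pointwise, so it remains to rule this out for compact $F$.

Let $R=\max(\diam F,\min(1,r))$. By Theorem \ref{classical}, there is a point $u$ at distance $R$ from all points of $F$, then a point $v$ at distance $R$ from all points of $F\cup\{u\}$, and then an isometry of $\U_r$ which fixes $F$ pointwise and maps $u$ to $v\neq u$.
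\end{proof}

We now prove Lemma \ref{key}. There are two cases, which call for different constructions.

\begin{proof}[\bf Proof of Lemma \ref{key} when $X$ is bounded]
The sets $\{x\in X\colon d(x,K)\ge\eps\}$, for $K\subseteq X$ finite, are nonempty and generate a filter $\mathcal F$ on $X$, which is invariant under $\Iso(X)$. For $y$ in any extension of $X$, let
$$\varphi(y)=\liminf_{x\to\mathcal F}d(y,x).$$
This function is finite, $1$-Lipschitz, at most $r$, and invariant under all isometries that map $X$ onto itself. Moreover $\varphi\ge\eps/2$. Indeed, either $d(y,X)\ge\eps/2$, or there is $x_0\in X$ with $d(y,x_0)<\eps/2$, and then $d(y,x)>\eps/2$ whenever $d(x,x_0)\ge\eps$.

Let $C$ be the set of values taken by $\varphi$ at the local minima of its restriction to the completion $\overline{Y_0}$. Each such value is the minimum of $\varphi$ on some member of a fixed countable base of $\overline{Y_0}$, so $C$ is countable.

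\smallskip\noindent\emph{The construction.}
We answer a request $(A,f)$ by setting $Y_{n+1}=Y_n[\hat f]$.

To answer a request $\bar a$, define an invariant Kat\v{e}tov map $\ell$ on $Y_n$ by
$$\ell(y)=r/2\quad\text{if } r<\infty,\qquad \ell(y)=d(y,X)+\diam X\quad\text{if } r=\infty .$$
Choose a number $R_n$ such that:
\begin{itemize}
\item $0<R_n<3r/4$, and $R_n>R_k$ for all $k\in I$ with $k<n$;
\item $R_n\ge\ell$ on the bounded set $X\cup\{y\in Y_n\colon\kappa(y)<c\}$;
\item $R_n+\liminf_{x\to\mathcal F}\kappa(x)\notin C\cup\{\varphi(w_k)\colon k\in I,\ k<n\}$.
\end{itemize}
This is possible, since the first two conditions hold on a nonempty open interval and the third excludes countably many numbers. Let
$$w_n=\max(R_n+\kappa,\ \ell).$$
This function on $Y_n$ is $1$-Lipschitz and $G$-continuous. It dominates $\ell$, and it is at most $r$ because $R_n+c<r$. So $w_n\in E(Y_n)$, and we put $Y_{n+1}=Y_n[w_n]$.

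We have $w_n=R_n+\kappa$ on $X\cup\{\kappa<c\}$ and $w_n\ge R_n+c$ elsewhere. Thus $w_n$ is a witness for $\bar a$ over $Y_n$, and
\begin{equation}\label{bounds}
d(Gw_n,Y_n)\ge R_n,\qquad \varphi(w_n)\le R_n+\eps/4<r .
\end{equation}
By the third condition, the numbers $\varphi(w_n)$, $n\in I$, are pairwise distinct and lie outside $C$.

\smallskip\noindent\emph{A formula for $\varphi$.}
Let $M=Y_0\cup\bigcup_{n\in I}Gw_n$. We claim that
\begin{equation}\label{formula}
\varphi(z)=\min\Big(r,\ \inf_{y\in M}\big(d(z,y)+\varphi(y)\big)\Big)\qquad\text{for all } z\in Z.
\end{equation}
Call the right-hand side $\psi(z)$. The function $\psi$ is $1$-Lipschitz and $G$-invariant, and $\varphi\le\psi$ with equality on $M$. Suppose that $\varphi=\psi$ on $Y_n$, and that step $n$ adds the orbit of $z=\hat f$, where $f\in E(A)$. Lower limits commute with finite minima, so
$$\varphi(z)=\min\Big(r,\ \min_{a\in A}\big(f(a)+\varphi(a)\big)\Big)=\min\Big(r,\ \min_{a\in A}\big(d(z,a)+\psi(a)\big)\Big)\ge\psi(z).$$
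Steps of type (b) only add points of $M$. By induction $\varphi=\psi$ on every $Y_n$, and \eqref{formula} follows by continuity.

\smallskip\noindent\emph{Recognizing the witnesses.}
We first check that $w_n$ is a local minimum of $\varphi$ on $Z$. Let $d(z,w_n)\le\eps/4$ and $y\in M$. If $y\in Gw_n$, then $\varphi(y)=\varphi(w_n)$. Otherwise $d(w_n,y)\ge R_n$, by \eqref{bounds} and because $(R_k)$ is increasing, so that
$$d(z,y)+\varphi(y)\ge R_n-\eps/4+\eps/2\ge\varphi(w_n).$$
Hence $\varphi(z)\ge\varphi(w_n)$ by \eqref{formula}.

Now let $\gamma\in\Iso(Z,X)$ and $z=\gamma w_n$. Then $z$ is a local minimum of $\varphi$, and $\varphi(z)=\varphi(w_n)<r$. Suppose that $d(z,M)>0$, and let $0<s<d(z,M)$. By \eqref{formula}, some $y\in M$ satisfies $d(z,y)+\varphi(y)<\varphi(z)+s$. As $Z$ is isometric to $\U_r$ (this only depends on the requests of type (a) being answered), there is $z'$ with $d(z,z')=s$ and $d(z',y)=d(z,y)-s$. Then $\varphi(z')<\varphi(z)$, which is a contradiction for small $s$. So $z\in\overline M$.

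The sets $Y_0$ and $Gw_k$, $k\in I$, are at mutual distances at least $\min_k R_k>0$, so $z$ lies in the closure of one of them. It is not in $\overline{Y_0}$, because $\varphi(z)\notin C$. It is not in $\overline{Gw_k}$ for $k\ne n$, because $\varphi$ equals $\varphi(w_k)$ there. Thus $d(\gamma w_n,Gw_n)=0$ for all $n\in I$.
\end{proof}

\emph{For the rest of the paper $X$ is unbounded, so that $r=\infty$.} Let $Y$ be an extension of $X$, let $W\subseteq Y$ be invariant (possibly empty), and let $t\colon W\to(0,1]$ be an invariant function. For $w\in W$ and $s\ge0$, put
$$b_w(s)=\max\big(s-t(w),\ t(w)\big).$$
The function $b_w$ is nondecreasing and $1$-Lipschitz, $b_w(s)\ge s-1$, and
\begin{equation}\label{shift}
b_w(s+s')=b_w(s)+s'\qquad\text{if } s\ge2t(w),\ s'\ge0 .
\end{equation}
We say that $(Y,W,t)$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A)] For each $y\in Y$ there is a bounded set, depending only on $y$, outside which every $x\in X$ satisfies
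$$d(y,x)\le b_w\big(d(y,w)\big)+d(w,x)\qquad\text{for all } w\in W.$$
\item[(B)] For all $w,w'\in W$ and $x,x'\in X$,
$$d(x,w)+d(w,w')+d(w',x')\ge d(x,x')+2 .$$
\end{enumerate}
Informally, (A) says that going from $y$ to a remote point of $X$ by way of $w$ is a detour of at least $t(w)$, unless $y$ is close to $w$. The next lemma realizes any Kat\v{e}tov map on a finite set while keeping this property.

\begin{lem}\label{ext}
Let $(Y,W,t)$ be admissible, $A\subseteq Y$ finite, $f\in E(A)$, and $L\ge\max f$. There is a $G$-continuous $h\in E(Y)$ such that:
\begin{enumerate}
\item[(i)] $h=f$ on $A$, and $\min(h,L)=\min(\hat f,L)$ on $Y$;
\item[(ii)] $(Y[h],W,t)$ is admissible;
\item[(iii)] if $d(a,w)\ge2t(w)$ for all $a\in A$ and $w\in W$, then $h=\hat f$.
\end{enumerate}
\end{lem}

\begin{proof}
If $W$ is empty, take $h=\hat f$. Otherwise, define
$$q(x)=\inf_{w\in W}\Big(b_w\big(\hat f(w)\big)+d(w,x)\Big)\qquad(x\in X).$$
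Since $\hat f$ is $1$-Lipschitz, $q\ge\hat f-1$ on $X$. Fix $a_0\in A$, and choose $\rho$ so large that every point $x$ of
$$S=\{x\in X\colon d(a_0,x)>\rho\}$$
satisfies $\hat f(x)\ge L+1$, as well as the inequalities of (A) for all $y\in A$. For $x\in X$ and $y\in Y$, put
\begin{align*}
p(x)&=q(x)+\min\big(1,\ \max(0,\ \rho+1-d(a_0,x))\big),\\
h(y)&=\min\Big(\hat f(y),\ \inf_{x\in X}\big(p(x)+d(x,y)\big)\Big).
\end{align*}
By the remarks in section \ref{nota}, the functions $q$, $p$ and $h$ are $G$-continuous, and $h$ is clearly $1$-Lipschitz. On $X\setminus S$ we have $p=q+1\ge\hat f$, so these points do not affect the value of $h$:
\begin{equation}\label{anchors}
h(y)=\min\Big(\min_{a\in A}\big(f(a)+d(a,y)\big),\ \inf_{x\in S}\big(p(x)+d(x,y)\big)\Big).
\end{equation}

Let us show that $h(y)+h(y')\ge d(y,y')$. In view of \eqref{anchors} and the triangle inequality, it is enough to check, for $a,a'\in A$ and $x,x'\in S$, that
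$$f(a)+f(a')\ge d(a,a'),\quad f(a)+q(x)\ge d(a,x),\quad q(x)+q(x')\ge d(x,x').$$
The first inequality holds because $f\in E(A)$. For the second, let $w\in W$. Since $f(a)+\hat f(w)\ge d(a,w)$ and $b_w$ is nondecreasing and $1$-Lipschitz, the choice of $\rho$ gives
$$f(a)+b_w\big(\hat f(w)\big)+d(w,x)\ge b_w\big(d(a,w)\big)+d(w,x)\ge d(a,x).$$
For the third, let $w,w'\in W$. We have
$$b_w\big(\hat f(w)\big)+b_{w'}\big(\hat f(w')\big)\ge\hat f(w)+\hat f(w')-2\ge d(w,w')-2,$$
and we conclude by adding $d(w,x)+d(w',x')$ and applying (B). Thus $h\in E(Y)$.

On $S$ we have $p\ge\hat f-1\ge L$. So $\min(\hat f,L)\le h\le\hat f$ by \eqref{anchors}, and (i) follows.

For (ii), condition (B) is unchanged. By invariance, it suffices to check (A) at the point $h$ of $Y[h]$. We show that
$$h(x)\le b_w\big(h(w)\big)+d(w,x)$$
for all $w\in W$ and all $x\in X$ with $d(a_0,x)\ge\rho+1$. If $h(w)=\hat f(w)$, this follows from $h(x)\le p(x)=q(x)$. If not, then $h(w)=\inf_{x'\in X}(p(x')+d(x',w))$. By (B) with $w'=w$, every $x'\in X$ satisfies
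$$h(x)\le p(x')+d(x',x)\le p(x')+d(x',w)+d(w,x)-2 .$$
Hence $h(x)\le h(w)-2+d(w,x)\le b_w(h(w))+d(w,x)$.

Finally, assume the hypothesis of (iii). Let $x\in S$ and $w\in W$, and pick $a\in A$ with $\hat f(w)=f(a)+d(a,w)$. By \eqref{shift} and the choice of $\rho$,
\begin{align*}
b_w\big(\hat f(w)\big)+d(w,x)&=f(a)+b_w\big(d(a,w)\big)+d(w,x)\\
&\ge f(a)+d(a,x)\ge\hat f(x).
\end{align*}
So $p\ge\hat f$ on $S$, and $h=\hat f$ by \eqref{anchors}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{key} when $X$ is unbounded]
Let $W_n$ be the union of the orbits $Gw_k$ for $k\in I$, $k<n$. These orbits will be disjoint, and we let $t$ take the value $t_k=2^{-k}$ on $Gw_k$. We carry out the construction so that each $(Y_n,W_n,t)$ is admissible. This is trivial for $n=0$.

\smallskip\noindent\emph{The construction.}
We answer a request $(A,f)$ by setting $Y_{n+1}=Y_n[h]$, where $h$ is given by Lemma \ref{ext} with $L=\max f$.

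To answer a request $\bar a$, let $A=\{a_1,\dots,a_m\}$, $R=2+\diam A$ and $f(a_i)=R+(i-1)\eta$. Then $f\in E(A)$ and $\min(\hat f-R,c)=\kappa$. Apply Lemma \ref{ext} with $L=R+c$, and put $Y'=Y_n[h]$. Then $(Y',W_n,t)$ is admissible, and $\min(h-R,c)=\kappa$ on $Y_n$. In particular
\begin{equation}\label{far}
d(Gh,Y_n)\ge R\ge2 .
\end{equation}
Choose $\lambda\ge1$ so large that $\lambda+d(h,X)\ge d(w_k,X)+3$ for all $k\in I$ with $k<n$. We obtain $Y_{n+1}$ by adding to $Y'$ a new point $z^*$ for each $z\in Gh$, with
\begin{align*}
d(z^*,y)&=\lambda+d(z,y) &&(z\in Gh,\ y\in Y'),\\
d(z_1^*,z_2^*)&=d(z_1,z_2)+\min\big(d(z_1,z_2),t_n\big) &&(z_1,z_2\in Gh).
\end{align*}
This is a metric, since $s\mapsto s+\min(s,t_n)$ is increasing and subadditive, and
$$d(z_1,z_2)\le d(z_1^*,z_2^*)\le d(z_1,z_2)+2\lambda .$$
The rule $gz^*=(gz)^*$ makes $Y_{n+1}$ an extension of $Y'$. The point $w_n=h^*$ is a witness for $\bar a$ over $Y_n$, with constant $R+\lambda$, and
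\begin{equation}\label{heights}
d(w_n,X)\ge d(w_k,X)+3\qquad(k\in I,\ k<n).
\end{equation}

We must check that $(Y_{n+1},W_{n+1},t)$ is admissible. Suppose that $w$ or $w'$ is a new point in (B). Removing the stars lowers the left-hand side by at least $2\lambda\ge2$, and what remains is at least $d(x,x')$. So (B) holds. For (A), there are three new cases.
\begin{itemize}
\item If $y\in Y'$ and $w=z^*$, then for all $x\in X$,
$$b_w\big(d(y,w)\big)+d(w,x)\ge d(y,z)+d(z,x)+2\lambda-1\ge d(y,x).$$
\item If $y=z^*$ and $w\in W_n$, then $d(z,w)\ge2t(w)$ by \eqref{far}. By \eqref{shift}, the inequality for $y$ is obtained by adding $\lambda$ to both sides of the inequality for $z$. So it holds outside the bounded set associated with $z$.
\item If $y=z_1^*$ and $w=z_2^*$, let $s=d(z_1,z_2)$. For all $x\in X$,
$$d(y,x)-d(w,x)\le s\le\max(s,t_n)=b_w\big(d(y,w)\big).$$
\end{itemize}
This completes the construction.

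\smallskip\noindent\emph{Recognizing the witnesses.}
Say that $u\in Z$ is \emph{blocked} if there is $\delta>0$ with the following property: for every $v\in Z$ with $d(u,v)>2$, there is $x\in X$ such that
$$d(v,x)\le d(v,u)+d(u,x)-\delta .$$
The set of blocked points is invariant under $\Iso(Z,X)$.

Each $w_n$ is blocked. Indeed, let $v\in\bigcup Y_k$ satisfy $d(v,w_n)>2$. Then $b_{w_n}(d(v,w_n))=d(v,w_n)-t_n$, and since $X$ is unbounded, (A) provides an $x$ as above with $\delta=t_n$. By density, $\delta=t_n/2$ works for all $v\in Z$.

Next we show that a point $u\in Z$ such that $d(u,Gw_k)>2t_k$ for all $k\in I$ is not blocked. By \eqref{heights}, only finitely many of the orbits $Gw_k$ come within distance $3$ of $u$. So, if $u'\in D$ and $e=d(u,u')<1$ is small enough, then $d(u',Gw_k)\ge2t_k$ for all $k\in I$. At some step we answered the request $A=\{u'\}$, $f(u')=3$. By Lemma \ref{ext}(iii), the point $v$ added then satisfies $d(v,u')=3$ and $d(v,x)=3+d(u',x)$ for all $x\in X$. Hence $d(u,v)>2$, and
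$$d(v,x)\ge d(v,u)+d(u,x)-2e\qquad\text{for all } x\in X.$$
Since $e$ can be taken arbitrarily small, $u$ is not blocked.

Now let $\gamma\in\Iso(Z,X)$ and $n\in I$. The point $\gamma w_n$ is blocked, so there is $k\in I$ with $d(\gamma w_n,Gw_k)\le2t_k\le2$. The function $d(\cdot,X)$ is $1$-Lipschitz and invariant under $\gamma$ and $G$, so $|d(w_n,X)-d(w_k,X)|\le2$. By \eqref{heights}, $k=n$. Thus $d(\gamma w_n,Gw_n)\le2^{1-n}$, and the lemma is proved.
\end{proof}

\end{document}
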